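\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\CM}{C^M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}

\title[Division and Noetherianity: a short proof]
{A short proof of the division and Noetherianity theorems
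for quasianalytic Denjoy--Carleman classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belotto da Silva and Kiro proved that some quasianalytic Denjoy--Carleman
local rings are not Noetherian, and that the logarithmic classes give regular
Noetherian rings in two variables. We give a short proof of both statements,
and of the exact division and sharpness theorems behind them. Division is
deduced from one estimate for Taylor polynomials at the complex zeros of the
divisor. Its failure is deduced from Baire's theorem and one explicit family of
entire functions. The second argument works for every weight. It follows that
the local ring in two variables is Noetherian if and only if the weight
satisfies all the scale-growth conditions of Belotto da Silva and Kiro.
\end{abstract}
\maketitle

\section{Introduction}

A quasianalytic Denjoy--Carleman class $\CM$ consists of smooth functions whose
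derivatives are controlled by a sequence $M=(M_k)$, and whose germs are
determined by their Taylor series. Write $A_{M,d}$ for its ring of real-valued
germs at $0\in\R^d$. Weierstrass division fails in these rings
\cite{Childress}, so the usual proof that analytic germs form a Noetherian ring
is not available. Whether $A_{M,d}$ is Noetherian was asked in
\cite{Childress,BM}; see also \cite{T08}. Belotto da Silva and Kiro recently
showed that the answer depends on $M$.

\begin{theorem}[{\cite[Theorem 1.1]{BK}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item For some quasianalytic weight $M$ of moderate growth, none of the rings
$A_{M,d}$, $d\ge2$, is Noetherian.
\item If $0<a\le1$ and $M_k=(\log(k+e))^{ak}$, then $A_{M,2}$ is a
two-dimensional regular Noetherian local ring.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof. As in \cite{BK}, both
assertions come from a study of division by analytic germs, and we recover the
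division results of that paper in their sharp form. No result of \cite{BK} is
used in the proofs.

\subsection{Exact division}
Suppose that $f=\varphi g$, with $f\in A_{M,2}$, $\varphi$ real-analytic and
$g$ smooth. Whether $g$ lies in $A_{M,2}$ is governed by a growth condition on
$M$ and by a geometric invariant of $\varphi$.

\subsubsection{The classes}

\begin{definition}\label{def:weight}
A \emph{weight} is a nondecreasing, logarithmically convex sequence
$M=(M_k)_{k\ge0}$ with $M_0=1$ such that, for some $D\ge1$,
\begin{equation}\label{eq:standing}
 M_{k+1}\le D^{k+1}M_k,\qquad
 \sum_{k\ge0}\frac{M_k}{(k+1)M_{k+1}}=\infty,\qquad
 M_k^{1/k}\longrightarrow\infty .
\end{equation}
It has \emph{moderate growth} if $M_{j+k}\le H^{j+k}M_jM_k$ for some $H$ and
all $j,k$. A smooth function is of class $\CM$ if, on each compact subset of
its domain, $|\partial^\alpha f|\le CB^{|\alpha|}|\alpha|!\,M_{|\alpha|}$ for
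some $B,C$ and all $\alpha$.
\end{definition}

\begin{remark}[Standard properties]\label{rem:standard}
We use the following classical facts; see \cite[\S\S2--4]{BM} and
\cite[\S\S1--2]{T08}. The class contains the analytic functions. It is stable
under products, reciprocals of nonvanishing functions, derivatives and
composition, and it has inverse and implicit function theorems. The Taylor map
$f\mapsto\widehat f$ is injective on $A_{M,d}$. A germ that vanishes on
$\{x_i=0\}$ is divisible by $x_i$ in $A_{M,d}$.

It follows that a monomial divides $f$ whenever it divides $\widehat f$. It
also follows that the $k$th power of the maximal ideal $\fm$ consists of the
germs of order at least $k$, and is generated by the monomials of degree $k$.
\end{remark}

\subsubsection{The growth condition}
The function associated with $M$ is
\[
 \omega(T)=\max_{k\ge0}\,\log\frac{T^k}{M_k}\qquad(T>0).
\]

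\begin{definition}[\cite{BK}]
For $0\le\beta<1$, the weight satisfies the \emph{scale-growth condition}
$(G_\beta)$ if, for some $R>1$ and $c>0$,
\begin{equation}\label{eq:G}
 \omega(T)\ge e^{cT^\beta}\,\omega(T/R)\qquad\text{for all large }T.
\end{equation}
\end{definition}

The condition becomes stronger as $\beta$ increases.

\subsubsection{The contact exponent}
Let $\varphi\ne0$ be an analytic germ at $0\in\R^2$ with $\varphi(0)=0$. Linear
coordinates $(x,y)$ are \emph{adapted} if the lowest homogeneous part of
$\varphi$ is nonzero at $(0,1)$. In such coordinates, over each of the
half-axes $x>0$ and $x<0$, the small complex roots $y=\lambda(x)$ of $\varphi$
are convergent Puiseux series in $|x|$, and $\lambda(x)=O(|x|)$. A root is
either real, or satisfies $|\im\lambda(x)|\asymp|x|^\theta$ for some
$\theta\ge1$, which we call its \emph{exponent}. Let $q(\varphi)$ be the
largest of these exponents, and put $q(\varphi)=1$ if there are none or if
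$\varphi$ is a unit. This invariant is due to Thilliez \cite{T02}. For example,
$q(y^{2m}+x^{2n})=n/m$ when $m<n$.

\subsubsection{Division and its converse}

\begin{theorem}[Division, \cite{BK}]\label{thm:division}
Let $M$ satisfy $(G_\beta)$, and let $\varphi\neq0$ be an analytic plane germ
with $q(\varphi)\le1/(1-\beta)$. If $f\in A_{M,2}$ and $\widehat\varphi$
divides $\widehat f$ in $\R[[x,y]]$, then $f\in\varphi A_{M,2}$. In particular,
if $f=\varphi g$ with $g$ smooth, then $g\in A_{M,2}$.
\end{theorem}

The proof, in Section~\ref{sec:division}, estimates the quotient directly. By
partial fractions, the $y$-derivatives of $f/\varphi$ are expressed through
Taylor polynomials of $f$ evaluated at complex zeros of $\varphi$. These values
are small near the origin by the Schwarz lemma, and the three-circles theorem
carries the smallness along each branch. The $x$-derivatives are handled by
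symmetry, and the mixed ones by Plancherel's theorem.

In the other direction we prove a converse, valid for every weight.

\begin{theorem}[Failure of division]\label{thm:failure}
Let $1\le m<n$ be integers and $P=y^{2m}+x^{2n}$. If $M$ does not satisfy
$(G_{1-m/n})$, there is a smooth germ $g\notin A_{M,2}$ such that
$Pg\in A_{M,2}$. One can take $Pg$ to be a limit of polynomial multiples of $P$
in the fixed norm \eqref{eq:norm}.
\end{theorem}

In Section~\ref{sec:staircase} we write down, for each $0<\beta_0<1$, a weight
of moderate growth that satisfies $(G_\beta)$ exactly when $\beta<\beta_0$. By
Theorem~\ref{thm:failure}, division by $y^{2m}+x^{2n}$ fails for this weight
whenever $1-m/n\ge\beta_0$. This is the sharpness theorem of \cite{BK},
including its endpoint.

\subsection{Closed ideals and Noetherianity}
An ideal $I$ of $A_{M,2}$ is \emph{closed} if $I=\bigcap_k(I+\fm^k)$. The two
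theorems above lead to a complete criterion in dimension two.

\begin{theorem}\label{thm:criterion}
For a weight $M$, the following are equivalent.
\begin{enumerate}
\item $M$ satisfies $(G_\beta)$ for all $0\le\beta<1$.
\item $A_{M,2}$ is Noetherian.
\item The ideal $(y^2+x^{2n})A_{M,2}$ is closed for all $n\ge2$.
\end{enumerate}
When they hold, $A_{M,2}$ is regular of dimension two. When they fail,
$A_{M,d}$ is not Noetherian for any $d\ge2$.
\end{theorem}

The implication (i)$\Rightarrow$(ii), with regularity, is proved in \cite{BK}.
Theorem~\ref{thm:main} follows by applying Theorem~\ref{thm:criterion} to the
weights of Propositions~\ref{prop:stair} and~\ref{prop:log}. We do not decide
whether $A_{M,d}$ can be Noetherian for some $d\ge3$.

\subsection{Relation to earlier work}
Thilliez \cite{T02} showed that $q(\varphi)$ measures the loss of regularity
under division in strongly regular nonquasianalytic classes. Chaumat and
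Chollet \cite{CC} proved that division by hyperbolic polynomials causes no
loss. The closest work is \cite{BK}, and we compare the three parts of the
proof in turn.

\emph{Division.} From \cite{BK} we take the condition $(G_\beta)$ and the
central mechanism. Smallness is propagated along a branch by a chain of discs,
and the discs are enlarged by a fixed factor $L$ in order to reach the critical
exponent. There the mechanism is applied to holomorphic approximants obtained
from Dynkin's almost analytic extensions. The argument also needs bounds for
formal quotients, a contour-integral division with controlled remainder, and a
converse approximation theorem. The formal version of the theorem further
relies on resolution of singularities, through \cite{BBB}. We use none of these.
Their place is taken by Whitney's comparison of Taylor polynomials at nearby
points \cite{Whitney}, partial fractions, and the $\CM$ form of Browder's
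theorem on separate analyticity \cite{Browder}. Propagating flatness through
successive Taylor expansions is an idea that goes back to Bang \cite{Bang}.

\emph{Failure of division.} The counterexamples of \cite{BK} are series of
polynomial blocks. Each block is built from a nonquasianalytic cutoff by
Gaussian smoothing and truncation, with the help of auxiliary weights. The
staircase weight has breakpoints at towers of exponentials, to leave room for
the degrees. We keep the idea of a staircase, and the observation that $1/P$
has large $y$-derivatives at points of the $x$-axis near $0$. The construction
is replaced by the test function \eqref{eq:test}. Deriving an a priori estimate
from a division property and then testing it is a classical method in this
subject; see \cite{Childress} and \cite[\S3]{T08}. As far as we know, the test
function is new, and so are Theorem~\ref{thm:failure} for general weights and
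the necessity of (i) in Theorem~\ref{thm:criterion}.

\emph{Noetherianity.} We follow \cite{BK} in passing to analytic divisors by
finite determinacy, and in using derivatives to reach multiple factors. An
induction on the order replaces the Bertini argument and Valabrega's criterion
used there. Tougeron's implicit function argument \cite{Tougeron} replaces the
use of flows.

Two lemmas that are adaptations of known arguments are proved in the appendix.

\section{Weights and branches}\label{sec:weights}

\subsection{Optimal indices}

\begin{lemma}\label{lem:weights}
Let $M$ be a weight.
\begin{enumerate}
\item If $N$ minimizes $t^NM_N$, then $t^jM_j\le t^kM_k$ whenever $j$ lies
between $k$ and $N$. In particular, $t^jM_j\le1$ for $j\le N$.
\item $M_j\le M_N^{j/N}$ for $0\le j\le N$ and $N\ge1$.
\item If $T>1$ and $k$ maximizes $T^k/M_k$, then
$\omega(T)/\log T\le k\le\omega(eT)$. Moreover, $\omega(T)/\log T\to\infty$ as
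$T\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions follow from the convexity of $\log M_k$ and from
$M_0=1$. For (iii), note that $\omega(T)=k\log T-\log M_k\le k\log T$ and
$\omega(eT)\ge k+\omega(T)\ge k$. Finally,
$\omega(T)\ge j\log T-\log M_j$ for every fixed $j$.
\end{proof}

\subsection{Branches of the divisor}
On $\C^2$ we use the maximum norm. Let $\varphi$ be irreducible in
$\R\{x,y\}$. In adapted coordinates, Weierstrass preparation gives
$\varphi=UW$, where $U$ is an analytic unit and $W$ is a monic polynomial in
$y$ with nonzero discriminant. The reflection $x\mapsto-x$ allows us to discuss
only the roots over $x>0$. Such a root has the form
$\lambda(x)=\psi(x^{1/\ell})$, where $\psi$ is holomorphic and
$\psi(\tau)=O(\tau^\ell)$. Put $\gamma(x)=(x,\lambda(x))$.

\begin{lemma}\label{lem:branches}
There are $K\ge1$, $0<r_1<1$ and $\kappa\in\N$ with the following properties.
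\begin{enumerate}
\item The function $\psi$ is holomorphic near $\{|\tau|^\ell\le r_1\}$, and
$|(\tau^\ell,\psi(\tau))|\le K|\tau|^\ell$ there. The map $\gamma$ is
holomorphic and $K$-Lipschitz on $\{|x|<r_1,\ \re x>0\}$.
\item If $\lambda$ is not real, then on $(0,r_1)$ the function $|\im\lambda(x)|$
is increasing and at least $x^{q(\varphi)}/K$.
\item $|\partial_yW(\gamma(x))|\ge x^\kappa$ on $(0,r_1)$.
\end{enumerate}
Moreover, after a real shear $y\mapsto y+\epsilon x$, both $(x,y)$ and $(y,x)$
are adapted coordinates, and both give the original value of $q(\varphi)$.
\end{lemma}

\begin{proof}
The series $\lambda$ contains no power of $x$ below the first, so $\lambda'$ is
bounded. This gives (i). Assertions (ii) and (iii) are read off from the leading
terms of the nonzero Puiseux series $\im\lambda$ and $\partial_yW\circ\gamma$.

A shear does not change the imaginary parts of the roots. Choose it so that
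every root is $bx+o(x)$ with $b\ne0$. Then $(y,x)$ is adapted. If $b$ is not
real, the exponent is $1$. The roots with real $b$ in the two coordinate
systems are inverse to one another as Puiseux series. Each later coefficient of
the inverse series is a nonzero real multiple of the corresponding coefficient
of $\lambda$, plus a term that is real when all earlier coefficients of
$\lambda$ are real. Inversion therefore preserves real roots, and preserves the
exponent of the others.
\end{proof}

\subsection{The logarithmic weights}

\begin{proposition}\label{prop:log}
For $0<a\le1$, the sequence $M_k=(\log(k+e))^{ak}$ is a weight that satisfies
$(G_\beta)$ for all $\beta<1$.
\end{proposition}

\begin{proof}
The function $x\log\log(x+e)$ is increasing and convex on $[0,\infty)$, and
$M_{k+1}/M_k\sim(\log k)^a$. Hence $M$ is a weight. With $v=T^{1/a}$,
\[
 \omega(T)=\max_k\;ak\log\frac v{\log(k+e)} .
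\]
Only indices $k<e^v$ give positive terms, so $\omega(T)\le e^{2v}$ for large
$T$. The index $k=\lfloor e^{v/2}\rfloor$ gives $\omega(T)\ge e^{v/3}$ for
large $T$. Therefore $\omega(T)/\omega(T/12)\ge e^{v/3-v/6}\ge e^{T/6}$.
\end{proof}

\section{Division by an analytic germ}\label{sec:division}

This section proves Theorem~\ref{thm:division}. Until its last step, $\varphi$
is irreducible and written in adapted coordinates. We assume that $M$ satisfies
\eqref{eq:G}, that $q(\varphi)\le1/(1-\beta)$, and that $f\in A_{M,2}$ is
formally divisible by $\varphi$.

\subsection{Taylor polynomials}
Regard $D^jf(p)$ as a $j$-linear form on $\C^2$. After multiplying $f$ by a
constant, we may assume that $\|D^jf(p)\|\le(B/2)^jj!\,M_j$ for all $j\geq0$
and all $p$ in a real square $Q$ centred at $0$. For $p\in Q$, $w\in\C^2$ and
$N\ge1$, put
\[
 J_p^N(w)=\sum_{j<N}\frac1{j!}D^jf(p)(w-p)^j .
\]

\begin{lemma}\label{lem:taylor}
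The $j$th term of $J_p^N(w)$ has modulus at most $(B|w-p|)^jM_j$. If
$p,p'\in Q$ are both within distance $r$ of $w$, then
\[
 |J_p^N(w)-J_{p'}^N(w)|\le(Br)^NM_N .
\]
\end{lemma}

\begin{proof}
The first assertion is clear. Put $p_\theta=p+\theta(p'-p)$ for
$0\le\theta\le1$. When we differentiate in $\theta$, the sum telescopes:
\[
 \frac d{d\theta}J^N_{p_\theta}(w)
 =\frac1{(N-1)!}D^Nf(p_\theta)\bigl(p'-p,(w-p_\theta)^{N-1}\bigr).
\]
The right side has modulus at most $2N(Br/2)^NM_N$, and $2N\le2^N$.
\end{proof}

\subsection{The estimate at a complex zero}
The next proposition is the only step that uses $(G_\beta)$. It says that, as
seen from a real point $p$, the germ $f$ behaves as though it vanished at the
complex zeros of $\varphi$.

\begin{proposition}\label{prop:key}
Let $\lambda$ be a root of $\varphi$ over $x>0$. There are $H,r>0$ such that,
for $0<a<r$ and $-r<b<r$, the points $p=(a,b)$ and $z=(a,\lambda(a))$ satisfy
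\[
 |J_p^k(z)|\le7\,(H|z-p|)^kM_k\qquad(k\ge1).
\]
If $\lambda$ is real, then $f(z)=0$.
\end{proposition}

\begin{proof}
Formal divisibility gives
\begin{equation}\label{eq:formal}
 \widehat f(\tau^\ell,\psi(\tau))=0\quad\text{in }\C[[\tau]].
\end{equation}
If $\lambda$ is real, then $f(\tau^\ell,\psi(\tau))$ is a $\CM$ germ with zero
Taylor series, so it vanishes. Thus $J^k_z(z)=f(z)=0$, and the estimate is
Lemma~\ref{lem:taylor} with $p'=z$.

Now let $\lambda$ be nonreal. Enlarge $B$ so that $2KBr_1\ge1$, and put
\[
 \rho=|z-p|,\qquad s=L\rho,\qquad t=14KBs,
\]
where $L\ge1$ is a constant. Since $\rho\ge|\im\lambda(a)|$,
Lemma~\ref{lem:branches}(ii) gives $a\le K\rho^{1-\beta}$. As $\beta<1$, we can
fix $L$ so large that
\begin{equation}\label{eq:steps}
 \frac as\le\frac{K\rho^{-\beta}}L
 =K(14KB)^\beta L^{\beta-1}\,t^{-\beta}\le c\,t^{-\beta},
\end{equation}
with $c$ as in \eqref{eq:G}. Note that $\rho\le(K+1)r$. We choose $r$ so small
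that $a+4s<r_1$, that $tM_1<1$, that \eqref{eq:G} holds at $T=1/t$, and that
all real points used below lie in $Q$.

Let $N\ge1$ minimize $t^NM_N$. Write $J_p=J_p^N$ and
$\delta=t^NM_N=e^{-\omega(1/t)}\le1$. If $p',p''\in Q$ are within distance
$7Ks=t/(2B)$ of $w$, Lemmas~\ref{lem:weights}(i) and~\ref{lem:taylor} give
\begin{equation}\label{eq:local}
 |J_{p'}(w)|\le2,\qquad |J_{p'}(w)-J_{p''}(w)|\le\delta .
\end{equation}

\smallskip\noindent\emph{Step 1: near the origin.}
The series $\widehat f-J_0$ has order at least $N$. By \eqref{eq:formal}, the
holomorphic function $\Phi(\tau)=J_0(\tau^\ell,\psi(\tau))$ therefore vanishes
to order at least $\ell N$. Put $\varrho=1/(2KBM_N^{1/N})\le r_1$. For
$|\tau|^\ell\le\varrho$, Lemma~\ref{lem:weights}(ii) gives
$|\Phi(\tau)|\le\sum_{j<N}(KB\varrho)^jM_j\le2$. Since
$(7s/\varrho)^N=\delta\le1$, the Schwarz lemma yields
\begin{equation}\label{eq:origin}
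 |J_0(\gamma(x))|\le2\delta\qquad(|x|\le7s,\ \re x>0).
\end{equation}

\smallskip\noindent\emph{Step 2: along the branch.}
Let $\nu\ge0$ be the least integer with $a-\nu s\le6s$. Then $\nu\le a/s$. For
$0\le i\le\nu$, put
\[
 x_i=a-(\nu-i)s,\qquad p_i=\re\gamma(x_i),\qquad
 \varepsilon_i=\sup_{|x-x_i|\le s,\ \re x>0}|J_{p_i}(\gamma(x))| .
\]
Since $|\im\lambda(x_i)|\le|\im\lambda(a)|\le s$, we have
$|\gamma(x)-p_i|\le K|x-x_i|+s$. Hence \eqref{eq:local} and \eqref{eq:origin}
give $\varepsilon_0\le3\delta$.

Let $i<\nu$. Then $x_i>5s$, so $J_{p_i}\circ\gamma$ is holomorphic on the disc
$|x-x_i|\le4s$, and it is bounded there by $2$. By the three-circles theorem,
it is bounded by $\sqrt{2\varepsilon_i}$ on $|x-x_i|\le2s$. This last disc
contains $|x-x_{i+1}|\le s$. Changing the base point by \eqref{eq:local}, we
get
\[
 \varepsilon_{i+1}\le\sqrt{2\varepsilon_i}+\delta .
\]
As $\sqrt8+1<4$, induction gives $\varepsilon_i\le4\delta^{2^{-i}}$. A last
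change of base point, from $p_\nu$ to $p$, gives
$|J_p(z)|\le5\delta^{2^{-\nu}}$.

\smallskip\noindent\emph{Step 3: change of degree.}
By \eqref{eq:steps} and \eqref{eq:G},
\[
 2^{-\nu}\omega(1/t)\ge e^{-ct^{-\beta}}\omega(1/t)\ge\omega(1/(Rt)).
\]
Thus $|J_p(z)|\le5e^{-\omega(1/(Rt))}\le5(Rt)^kM_k$ for every $k$. The
difference $J_p^k(z)-J_p(z)$ consists of terms whose degrees $j$ lie between
$k$ and $N$. By Lemma~\ref{lem:weights}(i), the term of degree $j$ has modulus
at most $(t/2)^jM_j\le2^{-j}t^kM_k$. Altogether $|J_p^k(z)|\le7(Rt)^kM_k$, and
we take $H=14RKBL$.
\end{proof}

\subsection{Derivatives of the quotient}
Let $\kappa$ satisfy Lemma~\ref{lem:branches}(iii) for all the roots over both
half-axes. It depends on $\varphi$ but not on $f$.

\begin{corollary}\label{cor:vertical}
There are $C,H,r>0$ such that, for $0<|x|<r$, the function
$y\mapsto(f/\varphi)(x,y)$ extends smoothly to $(-r,r)$ and satisfies
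\[
 |\partial_y^k(f/\varphi)|\le C|x|^{-\kappa}H^kk!\,M_k\qquad(k\ge0).
\]
\end{corollary}

\begin{proof}
Replacing $f$ by $f/U$, we may assume $\varphi=W$. For small $x\ne0$ the roots
are simple, and
\[
 \frac{f(x,y)}{W(x,y)}=\sum_\lambda\frac1{\partial_yW(x,\lambda(x))}\cdot
 \frac{f(x,y)}{y-\lambda(x)} .
\]
Each summand is smooth in $y$, because $f$ vanishes at the real roots. With
$p=(x,y)$ and $z=(x,\lambda(x))\ne p$, Leibniz's rule gives
\[
 \frac1{k!}\,\partial_y^k\,\frac{f(x,y)}{y-\lambda(x)}
 =-\frac{J_p^{k+1}(z)}{(\lambda(x)-y)^{k+1}} .
\]
By Proposition~\ref{prop:key}, this has modulus at most a constant times
$H^{k+1}M_{k+1}$. Now use Lemma~\ref{lem:branches}(iii) and
$M_{k+1}\le D^{k+1}M_k$.
\end{proof}

Bounds in the two coordinate directions are enough, by the following form of
Browder's theorem. It is proved in Appendix~\ref{app:browder}.

\begin{lemma}\label{lem:browder}
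Let $u$ be measurable on an open square $Q$. Suppose that, on almost every
horizontal and almost every vertical segment of $Q$, it agrees almost
everywhere with a smooth function whose $k$th derivative is bounded by
$CH^kk!\,M_k$ for all $k\ge0$. Here $C$ and $H$ do not depend on the segment.
Then $u$ agrees almost everywhere with a function of class $\CM$ on $Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:division}]
First let $\varphi$ be irreducible. By Lemma~\ref{lem:branches}, we may assume
that both $(x,y)$ and $(y,x)$ are adapted, with the same $q(\varphi)$. Choose
$\kappa$ valid for both, and put $u=(xy)^\kappa f/\varphi$ off the null set
$\{\varphi=0\}$. Corollary~\ref{cor:vertical}, applied to $y^\kappa f$, bounds
$\partial_y^ku$ uniformly on vertical segments near $0$. Exchanging the
variables bounds $\partial_x^ku$ on horizontal segments. By
Lemma~\ref{lem:browder}, $u$ extends to a germ in $A_{M,2}$, and
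$\varphi u=(xy)^\kappa f$. Since $\widehat\varphi$ divides $\widehat f$, the
monomial $(xy)^\kappa$ divides $\widehat u$, and hence divides $u$ in
$A_{M,2}$. Thus $f\in\varphi A_{M,2}$.

In general, $\varphi$ is a unit times a product of irreducible germs
$\varphi_i$, and $q(\varphi_i)\le q(\varphi)$. We divide by these one at a
time. Finally, a smooth quotient is unique, because $\{\varphi=0\}$ has empty
interior.
\end{proof}

\section{A dyadic staircase weight}\label{sec:staircase}

Fix $0<\beta_0<1$. For $j\ge1$, put
\[
 d_j=\begin{cases}2^j,&\text{if $j$ is a perfect square},\\
 \lceil2^{\beta_0j}/j\rceil,&\text{otherwise},\end{cases}
 \qquad n_0=1,\qquad n_j=2^{d_j}n_{j-1}.
\]
Let $\mu_1=1$, let $\mu_k=2^j$ for $n_{j-1}<k\le n_j$, and set
$M_k=\mu_1\cdots\mu_k$. The long steps at the squares give quasianalyticity,
and the other steps fix the threshold.

\begin{proposition}\label{prop:stair}
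The sequence $M$ is a weight of moderate growth. It satisfies $(G_\beta)$ if
and only if $\beta<\beta_0$.
\end{proposition}

\begin{proof}
The sequence $\mu_k$ is nondecreasing and unbounded, so $M$ is logarithmically
convex and $M_k^{1/k}\to\infty$. Since $n_{j+1}\ge2n_j$, we have
$\mu_{2k}\le2\mu_k$, whence $M_{2k}\le4^kM_k^2$. By convexity,
$M_{j+k}\le(M_{2j}M_{2k})^{1/2}\le2^{j+k}M_jM_k$. This is moderate growth, and
it contains the first condition in \eqref{eq:standing}. The interval
$(n_{j-1},n_j]$ consists of $d_j$ dyadic blocks, so it contributes at least
$d_j2^{-j-1}$ to $\sum1/(k\mu_k)$. This equals $1/2$ at each square $j$, so the
series diverges.

From $\omega(T)=\sum_k\log^+(T/\mu_k)$ we obtain
\[
 n_{j-1}/2\le\omega(T)\le(j+1)n_j\qquad(j\ge1,\ 2^j\le T<2^{j+1}).
\]
For such $T$, with $j$ large, it follows that
\[
 \log\frac{\omega(T)}{\omega(T/4)}\ge d_{j-1}\log2-\log(2j)
 \ge c\,\frac{T^{\beta_0}}{\log T}
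\]
for some $c>0$. So $(G_\beta)$ holds for $\beta<\beta_0$.

Conversely, given $R>1$, choose an integer $r$ with $R\le2^r$. Take $T=2^j$
with $j=i^2-1$ and $i$ large. None of $j-r,\dots,j$ is a square, so
\[
 \log\frac{\omega(T)}{\omega(T/R)}\le\log(2j+2)+d_{j-r}+\dots+d_j
 =o(T^{\beta_0}).
\]
Hence $(G_{\beta_0})$ fails.
\end{proof}

\section{Failure of division}\label{sec:failure}

This section proves Theorem~\ref{thm:failure}. Let $M$ be any weight, and put
$P=y^{2m}+x^{2n}$ and $\beta=1-m/n$. We show that division by $P$ gives an a
priori estimate, and that this estimate forces $(G_\beta)$.

\subsection{The a priori estimate}
Consider the Banach space of smooth real functions on $[-1,1]^2$ for which
\begin{equation}\label{eq:norm}
 \|f\|=\sup_\alpha\ \sup_{[-1,1]^2}
 \frac{|\partial^\alpha f|}{\alpha!\,M_{|\alpha|}}
\end{equation}
is finite. Let $\Sigma_T=\{z\in\C^2:|\im z|\le1/T\}$. For an entire function
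$F$, Cauchy's inequalities give
\begin{equation}\label{eq:cauchy}
 \|F\|\le e^{\omega(T)}\sup_{\Sigma_T}|F| ,
\end{equation}
and here only the points within distance $1/T$ of $[-1,1]^2$ are needed. Let
$X$ be the closure of $P\,\R[x,y]$ in this space. If $g$ is entire and real on
$\R^2$, its Taylor polynomials converge locally uniformly, so $Pg\in X$.

\begin{lemma}\label{lem:baire}
For every $f\in X$, the quotient $f/P$ is smooth near $0$. If all these
quotients belong to $A_{M,2}$, there are $B,C\ge1$ such that
\begin{equation}\label{eq:apriori}
 |\partial_y^k(f/P)(b,0)|\le CB^kk!\,M_k\|f\|
 \qquad(f\in X,\ k\ge0,\ 0<b<1/B).
\end{equation}
\end{lemma}

\begin{proof}
The jets of a given order of the multiples of $P$ form a finite-dimensional,
hence closed, space. So $\widehat f$ is a multiple of $P$ modulo each power of
the maximal ideal of $\R[[x,y]]$. By Krull's theorem, $P$ divides $\widehat f$.
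By Borel's theorem, $f-Pg_0$ is flat at $0$ for some smooth $g_0$. Since
$P\ge|(x,y)|^{2n}$ near $0$, the function $(f-Pg_0)/P$ is smooth there.

For an integer $B\ge1$, let $X_B$ be the set of $f\in X$ such that
$|\partial_y^k(f/P)(b,0)|\le B^{k+1}k!\,M_k$ for all $k$ and all $0<b<1/B$.
These sets are closed, convex and symmetric, and by hypothesis they cover $X$.
By Baire's theorem, one of them contains a ball centred at $0$.
\end{proof}

\subsection{The test function}
Fix $B\ge1$. For large $T$, define $a>0$ by
\[
 (2a)^{-n/m}=eBT .
\]
Then $a^{2n}$ is a constant multiple of $T^{-2m}$, and $aT=c_1T^\beta$ with a
constant $c_1>0$. By homogeneity,
$\re(\xi+i\eta)^{2j}\ge\frac12\xi^{2j}-C_j\eta^{2j}$ for real $\xi,\eta$. We
can therefore fix $R\ge e$, independent of $T\ge1$, such that
\begin{equation}\label{eq:reP}
 \re P(x,y)\ge\tfrac12(\re x)^{2n}-\tfrac14a^{2n}
 \qquad\text{on }\Sigma_{RT}.
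\end{equation}
Put $\Omega=4\omega(RT)$, and define the entire functions
\begin{equation}\label{eq:test}
 v(x)=\exp\bigl(-\Omega e^{-T(x-a)}\bigr),\qquad
 g_T(x,y)=v(x)\int_0^{\Omega a^{-2n}}e^{-\sigma P(x,y)}\,d\sigma .
\end{equation}
Thus $Pg_T=v-vE$, where $E=\exp(-\Omega a^{-2n}P)$. The point of this choice is
that $v$ is very small to the left of $a$ and $E$ is very small to the right.
So $Pg_T$ is close to $v$, whereas near $(2a,0)$ the function $g_T$ imitates
$v/P$.

\begin{lemma}\label{lem:test}
For large $T$, we have $\|Pg_T\|\le2e^{\omega(T)}$. If $k$ maximizes
$T^k/M_k$, there is an $i\le k$ such that
\[
 \frac1{i!}\,|\partial_y^ig_T(2a,0)|
 \ge\tfrac12\exp\bigl(-\Omega e^{-aT}\bigr)\,(eBT)^k .
\]
\end{lemma}

\begin{proof}
Since $\cos1>1/2$, on $\Sigma_T$ we have $|v|\le1$, and $|v|\le e^{-\Omega/2}$
where $\re x\le a$. By \eqref{eq:reP}, on $\Sigma_{RT}$ we have
$|E|\le e^{\Omega/4}$, and $|E|\le e^{-\Omega/4}$ where $\re x\ge a$. Hence
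$|vE|\le e^{-\Omega/4}=e^{-\omega(RT)}$ on all of $\Sigma_{RT}$. Now
\eqref{eq:cauchy} gives $\|v\|\le e^{\omega(T)}$ and $\|vE\|\le1$, which proves
the first assertion.

Let $j=\lfloor k/(2m)\rfloor$ and $i=2mj$. Expanding $e^{-\sigma y^{2m}}$ and
rescaling $\sigma$, we find
\[
 \frac1{i!}\,|\partial_y^ig_T(2a,0)|
 =v(2a)\,(2a)^{-2n(j+1)}\int_0^{4^n\Omega}\frac{\sigma^je^{-\sigma}}{j!}\,d\sigma .
\]
Here $v(2a)=\exp(-\Omega e^{-aT})$, and
$(2a)^{-2n(j+1)}=(eBT)^{2m(j+1)}\ge(eBT)^k$. The integrand is a probability
density on $(0,\infty)$ with mean $j+1$. By Lemma~\ref{lem:weights}(iii),
$j+1\le\omega(eT)+1\le\Omega$ for large $T$. Markov's inequality shows that the
integral is at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Suppose that $f/P\in A_{M,2}$ for all $f\in X$. Take $B$ and $C$ from
Lemma~\ref{lem:baire}, and apply \eqref{eq:apriori} to $Pg_T$ at $b=2a$, with
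$T$ large. With $k$ as in Lemma~\ref{lem:test},
\[
 \tfrac12\exp\bigl(-\Omega e^{-aT}\bigr)(eBT)^k
 \le2CB^kM_ke^{\omega(T)}=2C(BT)^k .
\]
Taking logarithms and using Lemma~\ref{lem:weights}(iii), we obtain
\[
 \frac{\omega(T)}{\log T}\le k\le\log(4C)+4\,\omega(RT)\,e^{-c_1T^\beta}.
\]
The left side tends to infinity, and $\beta>0$. Hence, for all large $T$,
\[
 \omega(RT)\ge\frac{e^{c_1T^\beta}}{8\log T}\,\omega(T)
 \ge e^{c_1T^\beta/2}\,\omega(T),
\]
which is $(G_\beta)$. So if $(G_\beta)$ fails, some $f\in X$ has a smooth
quotient $g=f/P$ outside $A_{M,2}$.
\end{proof}

\section{Factorization and Noetherianity}\label{sec:algebra}

Write $A=A_{M,2}$ and $\widehat A=\R[[x,y]]$. The latter is a two-dimensional
Noetherian local ring with unique factorization.

\subsection{Two lemmas valid for every weight}

\begin{lemma}\label{lem:coprime}
If $f_1,\dots,f_r\in A$ and their Taylor series have no common irreducible
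factor, then the ideal $I=(f_1,\dots,f_r)A$ contains a power of $\fm$.
\end{lemma}

\begin{proof}
The ideal generated by the $\widehat f_i$ lies in no prime of height one, so it
contains all monomials of some degree $k$. Truncating the formal coefficients
gives $\fm^k\subset I+\fm^{k+1}$. Since $\fm^k$ is finitely generated,
Nakayama's lemma gives $\fm^k\subset I$.
\end{proof}

\begin{lemma}[Finite determinacy]\label{lem:determinacy}
If $f\in\fm$ and $\widehat f$ is squarefree, then $f=F\circ\Psi$, where $F$ is a
polynomial and $\Psi$ is a germ of $\CM$ diffeomorphism fixing $0$.
\end{lemma}

The proof is in Appendix~\ref{app:determinacy}.

\subsection{Factorization}
Call $p\in A$ \emph{good} if $\widehat p$ is irreducible in $\widehat A$, and
if $p$ divides $f$ in $A$ whenever $\widehat p$ divides $\widehat f$.

\begin{proposition}\label{prop:factor}
If $M$ satisfies $(G_\beta)$ for all $\beta<1$, then every nonzero $f\in\fm$ is
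a product of good elements.
\end{proposition}

\begin{proof}
An irreducible element of $\R\{x,y\}$ remains irreducible in $\widehat A$. This
is classical, and follows for instance from Artin's theorem \cite{Artin} that a
formal solution of an analytic equation can be approximated by convergent
solutions. By Theorem~\ref{thm:division}, such an element is good. Composition
with a $\CM$ diffeomorphism preserves good elements. So
Lemma~\ref{lem:determinacy} settles the case where $\widehat f$ is squarefree.

We now use induction on the order of $f$. Suppose that $h^2$ divides
$\widehat f$, with $h$ irreducible. Then $h$ divides the Taylor series of both
partial derivatives of $f$. One of these derivatives is nonzero and has smaller
order than $f$, so it is a product of good elements. One of its factors $p$ has
$\widehat p$ associated with $h$. Hence $f=pf_1$, where $f_1\in\fm$ has smaller
order than $f$, and the induction hypothesis applies to $f_1$.
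\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(i)$\Rightarrow$(ii). Let $I\ne0$ be an ideal of $A$. We use induction on the
least order of an element of $I$. Fix $0\ne f\in I$.

Suppose that the Taylor series of all elements of $I$ have a common irreducible
factor. By Proposition~\ref{prop:factor} applied to $f$, this factor can be
taken to be $\widehat p$ with $p$ good. Then $I=pI'$ for an ideal $I'$ with
smaller least order, so $I$ is finitely generated.

Otherwise, for each of the finitely many irreducible factors of $\widehat f$,
choose an element of $I$ whose series it does not divide.
Lemma~\ref{lem:coprime}, applied to these elements and $f$, gives
$\fm^k\subset I$ for some $k$. As $\fm^k$ is finitely generated and $A/\fm^k$
is finite-dimensional, $I$ is again finitely generated.

Thus $A$ is Noetherian. Since $\fm=(x,y)$ and $0\subsetneq xA\subsetneq\fm$ is
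a chain of primes, $A$ is regular of dimension two.

(ii)$\Rightarrow$(iii). This is Krull's intersection theorem.

(iii)$\Rightarrow$(i). If (i) fails, then $(G_{1-1/n})$ fails for some
$n\ge2$. Let $P=y^2+x^{2n}$, and take $g$ from Theorem~\ref{thm:failure}.
Replacing $g$ by its Taylor polynomials shows that $Pg\in PA+\fm^k$ for every
$k$. But $Pg\notin PA$, since $g\notin A$. So $PA$ is not closed.

Finally, for $d\ge2$ the ring $A$ is a quotient of $A_{M,d}$, by restriction to
a coordinate plane. If $A$ is not Noetherian, neither is $A_{M,d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:criterion} to the weight of
Proposition~\ref{prop:stair}, say with $\beta_0=1/2$, and to the weights of
Proposition~\ref{prop:log}.
\end{proof}

\appendix

\section{Two classical arguments}

\subsection{Proof of Lemma~\ref{lem:browder}}\label{app:browder}
Fix a square $Q'\Subset Q$. There are a constant $C_1$ and, for each $k\ge1$, a
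function $\chi_k\in C_c^\infty(Q)$ that equals $1$ on $Q'$ and satisfies
$|\partial^\alpha\chi_k|\le(C_1k)^{|\alpha|}$ for $|\alpha|\le k$; see
\cite[Theorem 1.4.2]{Hormander}. By Leibniz's rule on each segment and Fubini's
theorem, the distributional derivatives $\partial_x^k(\chi_ku)$ and
$\partial_y^k(\chi_ku)$ are functions bounded by
\[
 \sum_{j\le k}\binom kj(C_1k)^{k-j}\,CH^jk^jM_k=C(C_1+H)^kk^kM_k .
\]
For $|\alpha|=k$ we have $|\xi^\alpha|\le|\xi_1|^k+|\xi_2|^k$. Plancherel's
theorem and $k^k\le e^kk!$ therefore give
$\|\partial^\alpha u\|_{L^2(Q')}\le C_2^{k+1}k!\,M_k$. By the Sobolev embedding
$H^2(Q')\subset C(\overline{Q'})$, the function $u$ has a smooth representative
on $Q'$, and $|\partial^\alpha u|\le C_3^{k+1}(k+2)!\,M_{k+2}$ there. The first
condition in \eqref{eq:standing} removes the shift by two. \qed

\subsection{Proof of Lemma~\ref{lem:determinacy}}\label{app:determinacy}
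We follow Tougeron's method \cite{Tougeron}. A reduced plane curve has at most
an isolated singularity; that is, $\widehat f_x$ and $\widehat f_y$ have no
common irreducible factor. By Lemma~\ref{lem:coprime},
$\fm^k\subset(f_x,f_y)$ for some $k\ge1$. Let $F$ be the Taylor polynomial of
$f$ of degree $2k+1$. Then $\fm^k\subset(F_x,F_y)+\fm^{2k+1}$, so
$\fm^k\subset(F_x,F_y)$ by Nakayama's lemma. As $f-F\in\fm^{2k+2}$, we can write
\[
 f=F+\nabla F^{\mathsf T}E\,\nabla F,
\]
where $E$ is a $2\times2$ matrix with entries in $\fm^2$. Taylor's formula
gives
\[
 F(z+w)=F(z)+\nabla F(z)^{\mathsf T}w+w^{\mathsf T}S(z,w)\,w
\]
with a polynomial matrix $S$. For a $2\times2$ matrix $Y$, the identity
$F(z+Y\nabla F(z))=f(z)$ therefore holds as soon as
\[
 Y+Y^{\mathsf T}S\bigl(z,Y\nabla F(z)\bigr)Y=E(z).
\]
At $(z,Y)=(0,0)$ this equation is satisfied, and its derivative in $Y$ is the
identity. The implicit function theorem gives a $\CM$ solution $Y(z)$ with
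$Y(0)=0$, and the equation shows that its entries lie in $\fm^2$. Hence
$\Psi(z)=z+Y(z)\nabla F(z)$ is a $\CM$ diffeomorphism near $0$, and
$f=F\circ\Psi$. \qed

\end{document}
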